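\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=2em,itemsep=3pt}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\Sm}{\mathcal S}
\newcommand{\Tm}{T_\mu^\alpha}
\newcommand{\Lsh}{L_{\rm sh}}

\title[Toeplitz operators on mixed-norm Fock spaces via Bang's lemma]
{Positive Toeplitz Operators Between Mixed-Norm Fock Spaces:
A Short Proof via Bang's Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dileep, Fang and Tien characterized the bounded and the compact Toeplitz
operators with positive measure symbols between radial--angular mixed-norm
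Fock spaces, for all exponents in $(0,\infty]$. We give a short,
self-contained proof of their results, including the essential-norm
estimate, the little endpoint spaces and the sesquilinear form.

\smallskip
\noindent
Sufficiency follows from the submean inequality and one convolution
estimate. Necessity follows from Bang's lemma from the plank problem,
which yields a single test function whose image is large on all cells of a
polar grid at once. The proof needs no atomic decomposition, no sampling
theorem and no random signs.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

On the Fock space, a Toeplitz operator whose symbol is a positive measure
is governed by the mass that the measure gives to disks of a fixed radius.
In the Hilbert case this is a theorem of Isralowitz and Zhu
\cite{IsralowitzZhu}; see also \cite{Zhu}. Operators from one classical
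Fock space to another were treated in \cite{HuLv,LuLv,Mengestie}, and
essential norms in \cite{HuLu,Isralowitz}.

\smallskip
\noindent
A mixed-norm Fock space uses one exponent on circles and another in the
radial direction. Such spaces occur in work on random entire functions
\cite{FTrandom}, Hausdorff operators \cite{BlascoGalbis} and Fock
projections \cite{FTproj,Liu}. Fang and Tien obtained their atomic
decomposition in \cite{FT} and their sampling theory in \cite{SI}.
Building on both papers, Dileep, Fang and Tien \cite{DFT} solved the
Toeplitz problem for all exponents. Their sufficiency proof starts from the
atomic decomposition, which for angular exponents below one depends on a
re-centering theorem for kernels. Their necessity proof extracts the
diagonal of a testing matrix by Rademacher averaging. The little spaces are
reached through a second matrix, built from the localized dual frame of a
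sampling lattice. We know of no other proof.

\smallskip
\noindent
The purpose of this paper is to prove the five main theorems of \cite{DFT}
without this machinery. The statements are theirs, and we keep their
numbering. We quote no result on Fock spaces: the argument uses only the
submean inequality, the inequalities of H\"older and Minkowski, Montel's
theorem and the basic convergence theorems for integrals.

\subsection{The spaces and the operator}

Fix $\alpha>0$. For $0<p\le\infty$, let $M_p(f,r)$ be the quasi-norm of
$\theta\mapsto f(re^{i\theta})$ in $L^p([0,2\pi),d\theta/2\pi)$. For
$0<q\le\infty$ and $\sigma\in\mathbb R$, the space
$\F_{\alpha;\sigma}^{p,q}$ consists of the entire functions with
\[
 \|f\|_{\F_{\alpha;\sigma}^{p,q}}
 :=\left(\alpha q\int_0^\infty
 \Bigl((1+r)^\sigma M_p(f,r)e^{-\frac\alpha2r^2}\Bigr)^q r\,dr
 \right)^{1/q}<\infty .
\]
For $q=\infty$ the quasi-norm is
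$\sup_r(1+r)^\sigma M_p(f,r)e^{-\alpha r^2/2}$. We write
$\F_\alpha^{p,q}$ when $\sigma=0$. The little space $f_\alpha^{p,\infty}$
is the closed subspace of $\F_\alpha^{p,\infty}$ on which
$M_p(f,r)e^{-\alpha r^2/2}\to0$ as $r\to\infty$. With
$A_k:=\{k\le|z|<k+1\}$ and area measure $dA$, the shell space
$\Lsh^{p,q}$ is defined by
\[
 \|h\|_{\Lsh^{p,q}}
 :=\bigl\|\bigl(\|h\|_{L^p(A_k,dA)}\bigr)_{k\ge0}\bigr\|_{\ell^q}.
\]

Throughout, $\mu$ is a positive locally finite Borel measure on $\C$. Its
Toeplitz operator, local masses and Berezin profile are
\begin{gather*}
 \Tm f(z):=\frac\alpha\pi\int_\C
 f(w)e^{\alpha z\overline w-\alpha|w|^2}\,d\mu(w),\\
 \widehat\mu_R(z):=\mu(B(z,R)),\qquad
 \widetilde\mu_\alpha(z):=\int_\C e^{-\alpha|z-w|^2}\,d\mu(w).
\end{gather*}
When $\Tm$ is called bounded on a space, it is understood that the
integral exists for every $f$ in that space and every $z$. The essential
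norm $\|\Tm\|_{\rm ess}$ is the infimum of $\|\Tm-K\|$ over compact linear
maps $K$ between the same spaces.

\subsection{Boundedness and compactness}

Fix $0<p_1,q_1,p_2,q_2\le\infty$. With $1/\infty=0$, put
$\nu(p,q):=\frac1q-\frac1p$, $\nu_j:=\nu(p_j,q_j)$, and
\[
 \frac1{p_{12}}:=\Bigl(\frac1{p_2}-\frac1{p_1}\Bigr)_+,\qquad
 \frac1{q_{12}}:=\Bigl(\frac1{q_2}-\frac1{q_1}\Bigr)_+ .
\]
All criteria are expressed through the weighted profiles
\[
 \widehat h_R(z):=(1+|z|)^{\nu_2-\nu_1}\widehat\mu_R(z),\qquad
 \widetilde h(z):=(1+|z|)^{\nu_2-\nu_1}\widetilde\mu_\alpha(z).
\]
The radius $R>0$ is arbitrary in each statement below, so the criteria do
not depend on it. The constants depend only on $\alpha$, $R$ and the four
exponents.

\begin{theorem}[The case $q_1\le q_2$]\label{thm:1}
Let $q_1\le q_2$. The following conditions are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Tm:\F_\alpha^{p_1,q_1}\to\F_\alpha^{p_2,q_2}$ is bounded;
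\item $\widehat h_R\in\Lsh^{p_{12},\infty}$;
\item $\widetilde h\in\Lsh^{p_{12},\infty}$.
\end{enumerate}
When they hold,
\begin{gather*}
 \|\Tm\|\asymp\|\widehat h_R\|_{\Lsh^{p_{12},\infty}}
 \asymp\|\widetilde h\|_{\Lsh^{p_{12},\infty}},\\
 \|\Tm\|_{\rm ess}
 \asymp\limsup_{k\to\infty}\|\widehat h_R\|_{L^{p_{12}}(A_k)}
 \asymp\limsup_{k\to\infty}\|\widetilde h\|_{L^{p_{12}}(A_k)} .
\end{gather*}
The operator is compact exactly when one, and then each, of these upper
limits is zero.
\end{theorem}

\begin{theorem}[The case $q_2<q_1$]\label{thm:2}
Let $q_2<q_1$. The following conditions are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Tm:\F_\alpha^{p_1,q_1}\to\F_\alpha^{p_2,q_2}$ is bounded;
\item $\Tm:\F_\alpha^{p_1,q_1}\to\F_\alpha^{p_2,q_2}$ is compact;
\item $\widehat h_R\in\Lsh^{p_{12},q_{12}}$;
\item $\widetilde h\in\Lsh^{p_{12},q_{12}}$.
\end{enumerate}
When they hold,
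$\|\Tm\|\asymp\|\widehat h_R\|_{\Lsh^{p_{12},q_{12}}}
\asymp\|\widetilde h\|_{\Lsh^{p_{12},q_{12}}}$.
\end{theorem}

\subsection{The little outer endpoint}

Passing to a little space changes the answer in only one situation, namely
part~(b) of Theorem~\ref{thm:4}.

\begin{theorem}[Little source]\label{thm:3}
Let $q_1=\infty$. The boundedness criteria, compactness criteria and norm
estimates of Theorems~\ref{thm:1} and~\ref{thm:2} hold for
$\Tm:f_\alpha^{p_1,\infty}\to\F_\alpha^{p_2,q_2}$. If $q_2=\infty$, they
also hold for $\Tm:f_\alpha^{p_1,\infty}\to f_\alpha^{p_2,\infty}$.
\end{theorem}

\begin{theorem}[Large source and little target]\label{thm:4}
Let $q_2=\infty$, and consider
$\Tm:\F_\alpha^{p_1,q_1}\to f_\alpha^{p_2,\infty}$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $q_1<\infty$, the boundedness and compactness criteria are those
of Theorem~\ref{thm:1}.
\item If $q_1=\infty$, the following are equivalent:
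\textup{(i)} the operator is bounded;
\textup{(ii)} it is compact;
\textup{(iii)} $\|\widehat h_R\|_{L^{p_{12}}(A_k)}\to0$;
\textup{(iv)} $\|\widetilde h\|_{L^{p_{12}}(A_k)}\to0$.
\end{enumerate}
In either case a bounded operator obeys the norm estimate of
Theorem~\ref{thm:1}.
\end{theorem}

\subsection{The Toeplitz form}

Consider the sesquilinear form
\[
 \Tm(f,g):=\frac\alpha\pi\int_\C
 f(w)\overline{g(w)}e^{-\alpha|w|^2}\,d\mu(w).
\]
Define $t^*$ by $1/t^*:=(1-1/t)_+$, and let
\begin{gather*}
 \frac1{\hat p}:=\Bigl(1-\frac1{p_1}-\frac1{p_2^*}\Bigr)_+,\qquad
 \frac1{\hat q}:=\Bigl(1-\frac1{q_1}-\frac1{q_2^*}\Bigr)_+,\\
 \sigma_2:=\Bigl(\frac1{p_2}-1\Bigr)_+-\Bigl(\frac1{q_2}-1\Bigr)_+ .
\end{gather*}

\begin{theorem}[Sesquilinear forms]\label{thm:5}
The form $\Tm(\cdot,\cdot)$ is defined and bounded on
$\F_\alpha^{p_1,q_1}\times\F_{\alpha;\sigma_2}^{p_2^*,q_2^*}$ if and only
if $\widehat h_R\in\Lsh^{\hat p,\hat q}$, and if and only if
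$\widetilde h\in\Lsh^{\hat p,\hat q}$. Its norm satisfies
\[
 \|\Tm\|_{\rm form}\asymp\|\widehat h_R\|_{\Lsh^{\hat p,\hat q}}
 \asymp\|\widetilde h\|_{\Lsh^{\hat p,\hat q}} .
\]
\end{theorem}

\subsection{Proof strategy and organization}

As in \cite{DFT}, we compare $\Tm$ with multiplication by the masses
$\mu(Q)$ of the cells of a partition. Two observations make the comparison
short.

\smallskip
\noindent
First, convolution with a radial kernel commutes with rotations, so two
applications of Minkowski's inequality bound it on every mixed-norm space.
On a polar grid, the mixed norm of a step function can be read off from
its values. These facts supply all the function theory we need, and the
upper bound for $\Tm f$ follows without expanding $f$.

\smallskip
\noindent
Second, among the signed sums of kernels
$\sum_Q\pm x_Q\kappa_{z_Q}$ we select one, $\phi_x$, that maximizes the
energy $\Tm(\phi_x,\phi_x)$. Since $\mu$ is positive, maximality forces
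\[
 |\Tm\phi_x(z_Q)|\,e^{-\frac\alpha2|z_Q|^2}\gtrsim\mu(Q)\,x_Q
 \qquad\text{for all cells $Q$ simultaneously.}
\]
This bound involves no exponents and survives pointwise limits. It
therefore gives the necessity part of all five theorems, with no
off-diagonal estimates and no selection of sparse shells.

\smallskip
\noindent
The extremal choice of signs is Bang's lemma \cite{Bang}; see also
\cite{Ball}. Nazarov \cite{Nazarov} used the same idea to construct bounded
functions with large Fourier coefficients. We have not seen it applied to
Toeplitz operators. Here it replaces the averaging over signs in
\cite[Lemma~3.3]{DFT}, which is in the tradition of Tong \cite{Tong} and
Luecking \cite{Luecking}. The other ingredients are familiar. Local suprema
are the basic device of Wiener amalgam spaces \cite{Feichtinger}, and
tilings adapted to annuli appear in \cite{FT,PRS}. Lemma~\ref{lem:mult} is
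the multiplier computation of \cite[Proposition~3.2]{DFT}; compare
\cite{Kellogg}. Truncating $\mu$ and testing on single shells also follow
\cite{DFT}, and Montel--Fatou arguments like ours appear in
\cite[Section~2.1]{FTproj}. Everything we use from these sources is proved
below.

\smallskip
\noindent
Section~\ref{sec:analytic} contains the convolution estimate and
Section~\ref{sec:discrete} the test functions. Section~\ref{sec:profiles}
compares the profiles with the cell masses. Theorems
\ref{thm:1}--\ref{thm:4} are proved in Section~\ref{sec:operators} and
Theorem~\ref{thm:5} in Section~\ref{sec:form}.

\bigskip
\noindent
\textit{Notation.}
Constants in $\lesssim$ and $\asymp$ may depend on $\alpha$, $R$, the
exponents and the fixed parameters $\sigma,\tau,c$. They never depend on
measures, functions, cells or indices. We fix
\[
 s:=\min\{1,p_1,q_1,p_2,q_2\},
\]
and $p,q$ denote arbitrary exponents in $[s,\infty]$. This range contains
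every exponent introduced above. We write $G_c(z):=e^{-c|z|^2}$ and
$\kappa_w(z):=e^{\alpha z\overline w-\frac\alpha2|w|^2}$, and for entire
$f$ we put
\[
 [f](z):=|f(z)|e^{-\frac\alpha2|z|^2}.
\]
Thus $[\kappa_w](z)=G_{\alpha/2}(z-w)$ and
$\widetilde\mu_\alpha=G_\alpha*\mu$.

\section{Analytic tools}\label{sec:analytic}

\subsection{A convolution estimate}

For a Borel function $F:\C\to[0,\infty]$, let
\[
 \|F\|_{p,q;\sigma}
 :=\bigl\|(1+|z|)^\sigma M_p(F,|z|)\bigr\|_{L^q(\C,dA(z))}.
\]
In polar coordinates, $\|f\|_{\F_{\alpha;\sigma}^{p,q}}$ is a fixed
multiple of $\|[f]\|_{p,q;\sigma}$. The $s$-th power of this quasi-norm is
subadditive. By Fatou's lemma, applied in $\theta$ and then in $z$, the
quasi-norm is lower semicontinuous under pointwise convergence. Call $F$
\emph{$p$-little} if $\|F\|_{p,\infty;0}<\infty$ and $M_p(F,r)\to0$ as
$r\to\infty$. Define
\[
 \Sm F(z):=\left(\int_\C e^{-|u|}F(z-u)^s\,dA(u)\right)^{1/s}.
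\]

\begin{lemma}\label{lem:conv}
We have $\|\Sm F\|_{p,q;\sigma}\lesssim\|F\|_{p,q;\sigma}$. If $F$ is
$p$-little, then so is $\Sm F$.
\end{lemma}

\begin{proof}
Rotating the variable of integration gives
\[
 \Sm F(e^{i\theta}z)^s=\int_\C e^{-|u|}F(e^{i\theta}(z-u))^s\,dA(u).
\]
By Minkowski's integral inequality in $L^{p/s}(d\theta/2\pi)$,
\begin{equation}\label{eq:mink}
 M_p(\Sm F,|z|)^s\le\int_\C e^{-|u|}M_p(F,|z-u|)^s\,dA(u).
\end{equation}
Multiply by $(1+|z|)^{s\sigma}$, use
$(1+|z|)^\sigma\le(1+|u|)^{|\sigma|}(1+|z-u|)^\sigma$, and apply
Minkowski's inequality in $L^{q/s}(dA(z))$. Since $dA$ is translation
invariant,
\[
 \|\Sm F\|_{p,q;\sigma}^s
 \le\|F\|_{p,q;\sigma}^s\int_\C e^{-|u|}(1+|u|)^{s|\sigma|}\,dA(u).
\]
The second assertion follows from \eqref{eq:mink} by dominated convergence.
\end{proof}

\subsection{Polar cells}

Cut $A_k$ into $2k+1$ congruent half-open sectors. The resulting
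\emph{cells} $Q$ form a Borel partition of $\C$. Each has area $\pi$ and
diameter at most $1+2\pi<8$. Fix a point $z_Q$ in each cell.

A \emph{step function} is a nonnegative function $x$ with a constant value
$x_Q$ on each cell. Let $|x|_{p,k}$ be the $\ell^p$ quasi-norm of
$(x_Q)_{Q\subset A_k}$, and for $\tau\in\mathbb R$ put
\[
 \|x\|_{\ell^{p,q}_\tau}
 :=\bigl\|\bigl((1+k)^\tau|x|_{p,k}\bigr)_{k\ge0}\bigr\|_{\ell^q}.
\]
If $r>0$ and $k\le r<k+1$, then $M_p(x,r)=(2k+1)^{-1/p}|x|_{p,k}$. Also
$\|x\|_{L^p(A_k)}=\pi^{1/p}|x|_{p,k}$, and $A_k$ has area $\pi(2k+1)$.
Hence
\begin{equation}\label{eq:step}
 \|x\|_{p,q;\sigma}\asymp\|x\|_{\ell^{p,q}_{\nu(p,q)+\sigma}},\qquad
 \|(1+|\cdot|)^\tau x\|_{\Lsh^{p,q}}\asymp\|x\|_{\ell^{p,q}_\tau},
\end{equation}
and a finite-valued $x$ is $p$-little exactly when
$(1+k)^{-1/p}|x|_{p,k}\to0$.

To a function $F\ge0$ and to a positive Borel measure $\rho$ we attach the
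step functions $F^\#$ and $m_\rho$ with values
\[
 F^\#_Q:=\sup_QF,\qquad (m_\rho)_Q:=\rho(Q).
\]

\begin{proposition}\label{prop:cells}
Let $f$ be entire, let $\rho$ be a positive Borel measure, and let $c>0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\|f\|_{\F_{\alpha;\sigma}^{p,q}}
\asymp\|[f]^\#\|_{\ell^{p,q}_{\nu(p,q)+\sigma}}$. Moreover,
$f\in f_\alpha^{p,\infty}$ if and only if $[f]^\#$ is $p$-little.
\item $\|(G_c*\rho)^\#\|_{\ell^{p,q}_\tau}
\lesssim\|m_\rho\|_{\ell^{p,q}_\tau}$. If $m_\rho$ is $p$-little, then so
is $(G_c*\rho)^\#$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:conv} and \eqref{eq:step}, it is enough to prove the
pointwise bounds
\[
 [f]\le[f]^\#\lesssim\Sm[f],\qquad (G_c*\rho)^\#\lesssim\Sm m_\rho .
\]
Let $z$ and $w$ lie in the same cell. The entire function
$u\mapsto f(w+u)e^{-\alpha\overline wu-\frac\alpha2|w|^2}$ has modulus
$[f](w+u)e^{\frac\alpha2|u|^2}$. The submean inequality for the $s$-th
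power of this modulus, and the inclusion $B(w,1)\subset B(z,9)$, give
\[
 [f](w)^s\lesssim\int_{B(w,1)}[f]^s\,dA\lesssim\bigl(\Sm[f](z)\bigr)^s .
\]
Next, if $\zeta$ and $\xi$ lie in one cell $Q$, then
$e^{-cs|w-\zeta|^2}\lesssim e^{-|w-\zeta|}\le e^{16}e^{-|z-\xi|}$. Since
$s\le1$ and $Q$ has area $\pi$,
\[
 (G_c*\rho)(w)^s
 \le\sum_Q\rho(Q)^s\sup_{\zeta\in Q}e^{-cs|w-\zeta|^2}
 \lesssim\sum_Q\int_Qe^{-|z-\xi|}m_\rho(\xi)^s\,dA(\xi)
 =\bigl(\Sm m_\rho(z)\bigr)^s .
\]
Take the supremum over $w$ in both estimates.
\end{proof}

Part~(a) contains the growth bound
\begin{equation}\label{eq:growth}
 [f](z)\lesssim(1+|z|)^{-\nu(p,q)}\|f\|_{\F_\alpha^{p,q}} .
\end{equation}
So convergence in $\F_\alpha^{p,q}$ implies pointwise convergence. By
Montel's theorem and Fatou's lemma, every bounded sequence in
$\F_\alpha^{p,q}$ has a subsequence that converges locally uniformly to a
member of $\F_\alpha^{p,q}$.

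\section{Discrete tools}\label{sec:discrete}

From now on the letters $m,u,x,y$ denote finite-valued step functions. We
call $x$ \emph{finitely supported} if $x_Q=0$ for all but finitely many
cells.

\subsection{Diagonal multipliers}

\begin{lemma}\label{lem:mult}
Let $p_1,q_1,p_2,q_2$ be any exponents, let $\tau_1,\tau_2\in\mathbb R$,
and put $W_k:=(1+k)^{\tau_2-\tau_1}|m|_{p_{12},k}$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For all $x$ and $k$,
$(1+k)^{\tau_2}|mx|_{p_2,k}\le W_k\,(1+k)^{\tau_1}|x|_{p_1,k}$.
Equality holds for some $x=u_k$ that vanishes outside $A_k$ and satisfies
$(1+k)^{\tau_1}|u_k|_{p_1,k}=1$.
\item For all $x$,
\[
 \|mx\|_{\ell^{p_2,q_2}_{\tau_2}}
 \le\|m\|_{\ell^{p_{12},q_{12}}_{\tau_2-\tau_1}}
 \|x\|_{\ell^{p_1,q_1}_{\tau_1}} .
\]
The constant
$\|m\|_{\ell^{p_{12},q_{12}}_{\tau_2-\tau_1}}=\|W\|_{\ell^{q_{12}}}
\in[0,\infty]$ is the best possible, even for finitely supported $x$.
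\end{enumerate}
\end{lemma}

\begin{proof}
Nonnegative vectors $a,b$ of the same finite length satisfy
$\|ab\|_{p_2}\le\|a\|_{p_{12}}\|b\|_{p_1}$, and for each $a$ equality holds
for some $b\ne0$. Indeed, if $p_1\le p_2$, use
$\|b\|_{p_2}\le\|b\|_{p_1}$; the coordinate vector at a largest entry of
$a$ gives equality. If $p_2<p_1$, use H\"older's inequality; equality holds
for $b=a^{p_{12}/p_1}$, or for $b\equiv1$ when $p_1=\infty$ or $a=0$. This
proves~(a).

The same inequality in the index $k\le N$, with exponents $q_1,q_2$, gives
the estimate in~(b) as $N\to\infty$. For $x=\sum_{k\le N}t_ku_k$ with
$t_k\ge0$, the quasi-norms of $x$ and $mx$ are $\|(t_k)\|_{q_1}$ and
$\|(W_kt_k)\|_{q_2}$. So the best constant is at least
$\|(W_k)_{k\le N}\|_{q_{12}}$ for every $N$.
\end{proof}

\subsection{Bang's lemma and the test functions}

\begin{lemma}[Bang \cite{Bang}]\label{lem:bang}
Let $\langle\cdot,\cdot\rangle$ be a positive semidefinite Hermitian form
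on a complex vector space, and let $v_1,\dots,v_n$ be vectors. There are
signs $\varepsilon_j=\pm1$ such that $v=\sum_j\varepsilon_jv_j$ satisfies
$|\langle v,v_j\rangle|\ge\langle v_j,v_j\rangle$ for every $j$.
\end{lemma}

\begin{proof}
Choose the signs to maximize $\langle v,v\rangle$. Reversing the $j$-th
sign replaces $v$ by $v-2\varepsilon_jv_j$. This changes
$\langle v,v\rangle$ by
$4\langle v_j,v_j\rangle
-4\varepsilon_j\operatorname{Re}\langle v,v_j\rangle$,
and the change cannot be positive.
\end{proof}

\begin{proposition}[Test functions]\label{prop:test}
Let $x$ be finitely supported.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $|\eta_Q|=1$ for all $Q$, then
$\phi:=\sum_Q\eta_Qx_Q\kappa_{z_Q}$ belongs to every little space
$f_\alpha^{p,\infty}$, and
$\|\phi\|_{\F_{\alpha;\sigma}^{p,q}}
\lesssim\|x\|_{\ell^{p,q}_{\nu(p,q)+\sigma}}$.
\item Suppose that $\widetilde\mu_\alpha(z_Q)<\infty$ for all $Q$. There
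are signs $\varepsilon_Q$ such that
$\phi_x:=\sum_Q\varepsilon_Qx_Q\kappa_{z_Q}$ satisfies
\begin{equation}\label{eq:bang}
 [\Tm\phi_x](z_Q)\gtrsim\mu(Q)\,x_Q\qquad\text{for every cell }Q.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
(a) For $\rho:=\sum_Qx_Q\delta_{z_Q}$ we have
$[\phi]\le G_{\alpha/2}*\rho$ and $m_\rho=x$. Apply
Proposition~\ref{prop:cells}.

(b) The definitions give
\begin{equation}\label{eq:kernel}
 \Tm(f,\kappa_z)=\Tm f(z)\,e^{-\frac\alpha2|z|^2},\qquad
 \Tm(\kappa_z,\kappa_z)=\frac\alpha\pi\,\widetilde\mu_\alpha(z).
\end{equation}
In particular each $\kappa_{z_Q}$ lies in $L^2(e^{-\alpha|w|^2}d\mu)$, so
$\Tm(\cdot,\cdot)$ is a positive semidefinite Hermitian form on their span.
Apply Lemma~\ref{lem:bang} to the vectors $x_Q\kappa_{z_Q}$ with $x_Q>0$.
For these cells it gives
\[
 x_Q\,[\Tm\phi_x](z_Q)
 \ge\frac\alpha\pi\,x_Q^2\,\widetilde\mu_\alpha(z_Q)
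 \ge\frac\alpha\pi\,e^{-64\alpha}x_Q^2\,\mu(Q).
\]
For the other cells \eqref{eq:bang} is trivial.
\end{proof}

\section{Cell masses, local masses and Berezin profiles}
\label{sec:profiles}

In the rest of the paper $m:=m_\mu$. We write $\mu^{(n)}$ for the
restriction of $\mu$ to $\{|z|\ge n\}$, where $n$ is a positive integer.

\begin{proposition}\label{prop:profiles}
Let $\tau\in\mathbb R$, and let $h$ be either
$(1+|\cdot|)^\tau\widehat\mu_R$ or $(1+|\cdot|)^\tau\widetilde\mu_\alpha$.
Then, with infinite values allowed,
\[
 \|h\|_{\Lsh^{p,q}}\asymp\|m\|_{\ell^{p,q}_\tau},\qquad
 \limsup_{k\to\infty}\|h\|_{L^p(A_k)}
 \asymp\limsup_{k\to\infty}\,(1+k)^\tau|m|_{p,k}.
\]
\end{proposition}

\begin{proof}
Since $\widehat\mu_R\le e^{\alpha R^2}\widetilde\mu_\alpha$, we need the
lower bounds only for $\widehat\mu_R$ and the upper bounds only for
$\widetilde\mu_\alpha$.

Fix an integer $N>8/R$. Divide the radial and the angular interval of a
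cell $Q$ into $N$ equal parts each. The $N^2$ pieces have diameter less
than $8/N<R$ and area at least $\pi N^{-3}$. One of them has mass at least
$N^{-2}\mu(Q)$, and on that piece $\widehat\mu_R\ge N^{-2}\mu(Q)$. Hence
$\|\widehat\mu_R\|_{L^p(A_k)}\gtrsim|m|_{p,k}$ for every $k$, which gives
both lower bounds.

Now let $h=(1+|\cdot|)^\tau(G_\alpha*\mu)$. By \eqref{eq:step} and
Proposition~\ref{prop:cells}(b),
\[
 \|h\|_{\Lsh^{p,q}}\lesssim\|(G_\alpha*\mu)^\#\|_{\ell^{p,q}_\tau}
 \lesssim\|m\|_{\ell^{p,q}_\tau}.
\]
Replacing $\mu$ by $\mu^{(n)}$ changes $G_\alpha*\mu$ by at most
$\mu(B(0,n))e^{-\alpha(|z|-n)^2}$ for $|z|\ge n$, so it leaves
$\limsup_k\|h\|_{L^p(A_k)}$ unchanged. The last display, applied to
$\mu^{(n)}$ with $q=\infty$, therefore bounds this upper limit by a
constant times $\sup_{k\ge n}(1+k)^\tau|m|_{p,k}$. Let $n\to\infty$.
\end{proof}

\section{Proofs of the operator theorems}\label{sec:operators}

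Put $T:=\Tm$, $X:=\F_\alpha^{p_1,q_1}$ and $Y:=\F_\alpha^{p_2,q_2}$. Let
\[
 W_k:=(1+k)^{\nu_2-\nu_1}|m|_{p_{12},k}<\infty,
\]
and let $u_k$ be given by Lemma~\ref{lem:mult}(a) with $\tau_j=\nu_j$. By
Proposition~\ref{prop:profiles}, the profile norms in Theorems
\ref{thm:1}--\ref{thm:4} are comparable to $\|W\|_{\ell^{q_{12}}}$, and
the upper limits are comparable to $\limsup_kW_k$. It suffices to work
with $W$.

\subsection{Boundedness}\label{sub:bounded}

\textit{Sufficiency.}
Suppose that $\|W\|_{\ell^{q_{12}}}<\infty$. Then $\mu(A_k)$ grows at most
polynomially in $k$. The integrand defining $Tf(z)$ has modulus
\[
 [f](w)\,e^{\frac\alpha2|z|^2}G_{\alpha/2}(z-w).
\]
By \eqref{eq:growth}, it has a single $\mu$-integrable majorant when $z$
ranges over a compact set and $f$ over a bounded subset of $X$. Hence $Tf$
is well defined and entire. By dominated convergence,
\begin{equation}\label{eq:pointwise}
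 \sup_j\|f_j\|_X<\infty\ \text{ and }\ f_j\to f\text{ pointwise}
 \quad\Longrightarrow\quad Tf_j\to Tf\text{ pointwise}.
\end{equation}
Moreover, the measure $d\rho:=[f]\,d\mu$ satisfies
\begin{equation}\label{eq:major}
 [Tf]\le\frac\alpha\pi\,G_{\alpha/2}*\rho,\qquad m_\rho\le m\,[f]^\# .
\end{equation}
Proposition~\ref{prop:cells} and Lemma~\ref{lem:mult}(b) now give
\begin{equation}\label{eq:upper}
 \|Tf\|_Y\lesssim\bigl\|m\,[f]^\#\bigr\|_{\ell^{p_2,q_2}_{\nu_2}}
 \le\|W\|_{\ell^{q_{12}}}\bigl\|[f]^\#\bigr\|_{\ell^{p_1,q_1}_{\nu_1}}
 \lesssim\|W\|_{\ell^{q_{12}}}\|f\|_X .
\end{equation}

\smallskip
\noindent
\textit{Necessity.}
Suppose that $T:X\to Y$ is bounded. The integral $T\kappa_{z_Q}(z_Q)$
exists, so $\widetilde\mu_\alpha(z_Q)<\infty$ by \eqref{eq:kernel}. For
finitely supported $x$, \eqref{eq:bang} implies $mx\lesssim[T\phi_x]^\#$.
By Propositions~\ref{prop:cells}(a) and~\ref{prop:test}(a),
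\begin{equation}\label{eq:lower}
 \|mx\|_{\ell^{p_2,q_2}_{\nu_2}}\lesssim\|T\phi_x\|_Y
 \le\|T\|\,\|\phi_x\|_X
 \lesssim\|T\|\,\|x\|_{\ell^{p_1,q_1}_{\nu_1}} .
\end{equation}
Lemma~\ref{lem:mult}(b) yields $\|W\|_{\ell^{q_{12}}}\lesssim\|T\|$. This
proves the boundedness criteria and the norm estimates of
Theorems~\ref{thm:1} and~\ref{thm:2}.

\subsection{Compactness and essential norm}\label{sub:compact}

Let $T$ be bounded, and put
\[
 E_n:=\|(W_k)_{k\ge n}\|_{\ell^{q_{12}}},\qquad E:=\lim_{n\to\infty}E_n .
\]
If $q_2<q_1$, then $q_{12}<\infty$ and $E=0$. If $q_1\le q_2$, then
$E=\limsup_kW_k$.

\smallskip
\noindent
\textit{Step 1: If $E=0$, then $T$ is compact.}
Let $\|f_j\|_X\le1$. Passing to a subsequence, we may assume that $f_j$
converges locally uniformly to some $f$ with $\|f\|_X\le1$. Apply
\eqref{eq:upper} to $f_j-f$, splitting $m$ at the circle $|z|=n$:
\[
 \|Tf_j-Tf\|_Y\lesssim
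 \bigl\|\mathbf 1_{\{|z|<n\}}\,m\,[f_j-f]^\#
 \bigr\|_{\ell^{p_2,q_2}_{\nu_2}}+E_n .
\]
The first term involves finitely many cells and tends to zero as
$j\to\infty$. Letting $n\to\infty$ afterwards shows that $Tf_j\to Tf$ in
$Y$. This completes the proof of Theorem~\ref{thm:2}.

\smallskip
\noindent
\textit{Step 2: $\|T\|_{\rm ess}\lesssim E$.}
The operator with symbol $\mu-\mu^{(n)}$ is compact by Step~1. The operator
with symbol $\mu^{(n)}$ has norm $\lesssim E_n$ by \eqref{eq:upper}. Let
$n\to\infty$.

\smallskip
\noindent
\textit{Step 3: $E\lesssim\|T-K\|$ for every compact $K:X\to Y$.}
We may assume that $q_1\le q_2$. Let $f_k:=\phi_{u_k}$. By
Proposition~\ref{prop:test}(a) and the first inequality in
\eqref{eq:lower},
\[
 \|f_k\|_X\lesssim1,\qquad\|Tf_k\|_Y\gtrsim W_k .
\]
The function $f_k$ is a combination of $2k+1$ kernels centered in $A_k$,
with coefficients of modulus at most $(1+k)^{-\nu_1}$. Thus $f_k\to0$
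pointwise, and $Tf_k\to0$ pointwise by \eqref{eq:pointwise}.

Pass to a subsequence along which $W_k\to E$ and $Kf_k\to g$ in $Y$. Then
$(K-T)f_k\to g$ pointwise, so Fatou's lemma gives
$\|g\|_Y\lesssim\|T-K\|$. Along the same subsequence,
\[
 E\lesssim\limsup_k\bigl(\|(T-K)f_k\|_Y+\|Kf_k-g\|_Y+\|g\|_Y\bigr)
 \lesssim\|T-K\| .
\]
Hence $\|T\|_{\rm ess}\asymp E$, and $E=0$ if $T$ is compact. This
completes the proof of Theorem~\ref{thm:1}.\qed

\subsection{The little outer endpoint}

\begin{proof}[Proof of Theorems~\ref{thm:3} and~\ref{thm:4}]
\textit{Step 1: Little source.}
Let $q_1=\infty$. The necessity argument in Subsection~\ref{sub:bounded}
and Step~3 of Subsection~\ref{sub:compact} use only finite sums of kernels,
which lie in $f_\alpha^{p_1,\infty}$. They therefore apply unchanged to the
little source. The sufficiency statements pass to it by restriction. This
proves the first assertion of Theorem~\ref{thm:3}.

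\smallskip
\noindent
\textit{Step 2: When the range is little.}
Let $q_2=\infty$, so that $\nu_2=-1/p_2$ and $q_{12}=\infty$. The space
$f_\alpha^{p_2,\infty}$ is a closed subspace of $Y$. An operator is thus
bounded (compact) into it exactly when it is bounded (compact) into $Y$ and
has its range in $f_\alpha^{p_2,\infty}$. So we may assume that
$\sup_kW_k<\infty$, and only the range is in question.

For $f\in X$ put $a_k:=(1+k)^{\nu_1}\bigl|[f]^\#\bigr|_{p_1,k}$. This
sequence is in $\ell^{q_1}$ by Proposition~\ref{prop:cells}(a), and
Lemma~\ref{lem:mult}(a) gives
\[
 (1+k)^{-1/p_2}\bigl|m\,[f]^\#\bigr|_{p_2,k}\le W_ka_k .
\]
By \eqref{eq:major} and Proposition~\ref{prop:cells}, it follows that
$Tf\in f_\alpha^{p_2,\infty}$ whenever $W_ka_k\to0$. This happens in each
of three cases: $q_1=\infty$ and $f\in f_\alpha^{p_1,\infty}$;
$q_1<\infty$; and $W_k\to0$. The first case finishes the proof of
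Theorem~\ref{thm:3}, and the second proves Theorem~\ref{thm:4}(a). The
third, together with Theorem~\ref{thm:1}, gives
(iii)$\Leftrightarrow$(iv)$\Rightarrow$(ii)$\Rightarrow$(i) in
Theorem~\ref{thm:4}(b).

\smallskip
\noindent
\textit{Step 3: Necessity in Theorem~\ref{thm:4}\textup{(b)}.}
Let $q_1=q_2=\infty$, and suppose that $T:X\to f_\alpha^{p_2,\infty}$ is
bounded. Put $x_n:=u_0+\dots+u_n$ and $u:=\sum_{k\ge0}u_k$. Each $x_n$ has
quasi-norm one in $\ell^{p_1,\infty}_{\nu_1}$, so the functions
$\phi_{x_n}$ are bounded in $X$. A subsequence converges locally uniformly
to some $f\in X$. By \eqref{eq:pointwise} we may pass to the limit in
\eqref{eq:bang}, which gives $m\,u\lesssim[Tf]^\#$. The right side is
$p_2$-little by Proposition~\ref{prop:cells}(a). Hence
\[
 W_k=(1+k)^{-1/p_2}|m\,u|_{p_2,k}\longrightarrow0 .\qedhere
\]
\end{proof}

\section{Proof of the theorem on forms}\label{sec:form}

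\begin{proof}[Proof of Theorem~\ref{thm:5}]
Put $X:=\F_\alpha^{p_1,q_1}$ and
$Z:=\F_{\alpha;\sigma_2}^{p_2^*,q_2^*}$. The identity
$\frac1{t^*}=1-\frac1t+(\frac1t-1)_+$ gives
$\nu(p_2^*,q_2^*)+\sigma_2=-\nu_2$. Let $B\in[0,\infty]$ be the best
constant in
\begin{equation}\label{eq:bilinear}
 \sum_Q\mu(Q)\,x_Qy_Q\le B\,\|x\|_{\ell^{p_1,q_1}_{\nu_1}}
 \|y\|_{\ell^{p_2^*,q_2^*}_{-\nu_2}}
\end{equation}
for finitely supported $x,y$. By monotone convergence the inequality then
holds for all step functions.

The left side of \eqref{eq:bilinear} is $\|mxy\|_{\ell^{1,1}_0}$. By
Lemma~\ref{lem:mult}(b) for the multiplier $mx$, its supremum over $y$ of
quasi-norm one is $\|mx\|_{\ell^{a,b}_{\nu_2}}$, where $1/a=1-1/p_2^*$ and
$1/b=1-1/q_2^*$. The same lemma for the multiplier $m$ gives
$B=\|m\|_{\ell^{\hat p,\hat q}_{\nu_2-\nu_1}}$. In view of
Proposition~\ref{prop:profiles}, it remains to prove that
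$\|\Tm\|_{\rm form}\asymp B$.

\smallskip
\noindent
\textit{Sufficiency.}
If $B<\infty$, then \eqref{eq:bilinear} and
Proposition~\ref{prop:cells}(a) give
\[
 \int_\C|fg|\,e^{-\alpha|w|^2}\,d\mu
 \le\sum_Q\mu(Q)\,[f]^\#_Q\,[g]^\#_Q\lesssim B\,\|f\|_X\|g\|_Z .
\]

\smallskip
\noindent
\textit{Necessity.}
If the form is bounded, then $\widetilde\mu_\alpha(z_Q)<\infty$ by
\eqref{eq:kernel}. Given finitely supported $x$ and $y$, choose unimodular
$\eta_Q$ with
$\overline{\eta_Q}\,\Tm(\phi_x,\kappa_{z_Q})=[\Tm\phi_x](z_Q)$, and let
$g:=\sum_Q\eta_Qy_Q\kappa_{z_Q}$. By Proposition~\ref{prop:test},
\[
 \sum_Q\mu(Q)\,x_Qy_Q\lesssim\sum_Qy_Q\,[\Tm\phi_x](z_Q)=\Tm(\phi_x,g)
 \lesssim\|\Tm\|_{\rm form}\,\|x\|_{\ell^{p_1,q_1}_{\nu_1}}
 \|y\|_{\ell^{p_2^*,q_2^*}_{-\nu_2}} .
\]
Thus $B\lesssim\|\Tm\|_{\rm form}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ball} K. Ball, \emph{The plank problem for symmetric bodies},
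Invent. Math. \textbf{104} (1991), 535--543.

\bibitem{Bang} T. Bang, \emph{A solution of the ``plank problem''},
Proc. Amer. Math. Soc. \textbf{2} (1951), 990--993.

\bibitem{BlascoGalbis} O. Blasco and A. Galbis, \emph{Boundedness and
compactness of Hausdorff operators on Fock spaces}, Trans. Amer. Math. Soc.
\textbf{377} (2024), 5165--5196.

\bibitem{DFT} D. K. Dileep, X. Fang, and P. T. Tien, \emph{Positive
Toeplitz operators between Gaussian mixed-norm Fock spaces}, preprint
arXiv:2610.40236, 2026.

\bibitem{FTrandom} X. Fang and P. T. Tien, \emph{Two problems on random
analytic functions in Fock spaces}, Canad. J. Math. \textbf{75} (2023),
1176--1198.

\bibitem{FT} X. Fang and P. T. Tien, \emph{Sharp Gaussian mixed-norm theory
for Fock spaces}, preprint arXiv:2609.26821, 2026.

\bibitem{SI} X. Fang and P. T. Tien, \emph{Sampling and interpolation in
Gaussian mixed-norm Fock spaces}, preprint arXiv:2609.23572, 2026.

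\bibitem{FTproj} X. Fang and P. T. Tien, \emph{Fock projections between
Gaussian mixed-norm spaces: full-range boundedness and compactness},
preprint arXiv:2610.41461, 2026.

\bibitem{Feichtinger} H. G. Feichtinger, \emph{Banach convolution algebras
of Wiener type}, Functions, Series, Operators (Budapest, 1980),
North-Holland, Amsterdam, 1983, 509--524.

\bibitem{HuLu} Z. Hu and J. Lu, \emph{Essential norm of Toeplitz operators
on the Fock spaces}, Integral Equations Operator Theory \textbf{83} (2015),
197--210.

\bibitem{HuLv} Z. Hu and X. Lv, \emph{Toeplitz operators from one Fock
space to another}, Integral Equations Operator Theory \textbf{70} (2011),
541--559.

\bibitem{Isralowitz} J. Isralowitz, \emph{Compactness and essential norm
properties of operators on generalized Fock spaces}, J. Operator Theory
\textbf{73} (2015), 281--314.

\bibitem{IsralowitzZhu} J. Isralowitz and K. Zhu, \emph{Toeplitz operators
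on the Fock space}, Integral Equations Operator Theory \textbf{66} (2010),
593--611.

\bibitem{Kellogg} C. N. Kellogg, \emph{An extension of the Hausdorff--Young
theorem}, Michigan Math. J. \textbf{18} (1971), 121--127.

\bibitem{Liu} Y. Liu, \emph{Fock projections on mixed norm spaces},
Mediterr. J. Math. \textbf{21} (2024), Paper No. 171.

\bibitem{LuLv} J. Lu and X. Lv, \emph{Toeplitz operators between Fock
spaces}, Bull. Aust. Math. Soc. \textbf{92} (2015), 316--324.

\bibitem{Luecking} D. H. Luecking, \emph{Embedding theorems for spaces of
analytic functions via Khinchine's inequality}, Michigan Math. J.
\textbf{40} (1993), 333--358.

\bibitem{Mengestie} T. Mengestie, \emph{On Toeplitz operators between Fock
spaces}, Integral Equations Operator Theory \textbf{78} (2014), 213--224.

\bibitem{Nazarov} F. L. Nazarov, \emph{The Bang solution of the coefficient
problem}, St. Petersburg Math. J. \textbf{9} (1998), 407--419.

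\bibitem{PRS} J. A. Pel\'aez, J. R\"atty\"a, and K. Sierra, \emph{Atomic
decomposition and Carleson measures for weighted mixed norm spaces},
J. Geom. Anal. \textbf{31} (2021), 715--747.

\bibitem{Tong} A. E. Tong, \emph{Diagonal submatrices of matrix maps},
Pacific J. Math. \textbf{32} (1970), 551--559.

\bibitem{Zhu} K. Zhu, \emph{Analysis on Fock Spaces}, Graduate Texts in
Mathematics, vol. 263, Springer, New York, 2012.

\end{thebibliography}
\end{document}
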